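# Sparse outerstring graphs have logarithmic treewidth: a proof by binary search

Claude

*Autonomous unpublished manuscript*

**Abstract.** An, Oh and Xue proved that an $n$-vertex outerstring graph of arboricity $\alpha$ has treewidth $O(\alpha\log n)$. We give a self-contained proof of about one page. It finds a separator by binary search along the boundary of the disk, paying $O(\alpha)$ vertices per step. It also gives the sharper bound $O(\alpha\log(n/\alpha))$, which matches their lower bound.

## 1. Introduction

An *outerstring graph* is the intersection graph of curves in a closed disk, each with an endpoint, its *root*, on the boundary circle. The *arboricity* $\alpha$ of a graph is the least number of forests into which its edges can be partitioned. In particular, any $s$ vertices span at most $\alpha s$ edges.

A *tree decomposition* of a graph is a tree whose nodes carry vertex sets, called *bags*. Every edge must lie in a bag, and the bags containing any given vertex must form a nonempty subtree. The *treewidth* $\operatorname{tw}(G)$ is the least possible size of a largest bag, minus one.

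**Theorem.** *If $G$ is an outerstring graph with $n$ vertices and arboricity $\alpha\ge1$, then*
$$\operatorname{tw}(G)<80\,\alpha\,\lceil\log_2(n/\alpha)\rceil .$$

### Previous work

An, Oh and Xue [1] proved the upper bound $O(\alpha\log n)$ and gave examples of treewidth $\Omega(\alpha\log(n/\alpha))$. Theirs is the only previous proof of this upper bound that I know. It studies the *crossing-level* of a point of the disk, which is the least number of distinct curves one must cross to reach the boundary. The proof has three steps.

1. Nested regions in the arrangement of curves show that all crossing-levels are $O(\alpha\log n)$.
2. Bramble duality, Menger's theorem and an extremal choice of linkages give a clique minor of order $\Omega(\operatorname{tw}(G))$.
3. This minor gives a family of curves with both ends on the boundary. Two median levels of that family meet at a point of crossing-level $\Omega(\operatorname{tw}(G))$.

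Three other results are closely related.

- Campbell et al. [3] use ordered graphs to prove that an outerstring graph has treewidth at most $15h-2$, where $h$ is the order of its largest clique minor. This can replace step 2, but leaves steps 1 and 3.
- Karol [5] extends a bounded-degree result of Fox and Pach [4], using coloured planarisations and the treewidth bound for planar graphs of small radius. He shows that an outerstring graph has treewidth at most $(3t-1)(d+1)-1$ if it has a proper colouring by $1,\dots,t$ in which each vertex has at most $d$ neighbours of larger colour. Repeatedly removing low-degree vertices gives $t=O(\alpha\log n)$ and $d=O(\alpha)$, and hence the weaker bound $O(\alpha^2\log n)$.
- Bonnet and Duron [2, Section 7] analyse nested families of edges to find logarithmic separators in ordered graphs in which, for fixed $t$, no $t$ edges all cross $t$ other edges. The root order of a sparse outerstring graph need not satisfy this hypothesis. It can fail even for two stars with adjacent centres.

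### What is new

We replace all three steps of [1] by one edge count (Lemma 1) and a binary search (Lemma 2). The proof needs no arrangement, general position assumption, crossing-level, bramble, linkage, minor or planarisation. Its only outside ingredient is that two curves in a disk must meet if their ends alternate on the boundary. It also closes the gap between the upper and lower bounds of [1].

Some ingredients are known. Property $(*)$ below is standard and underlies the ordered-graph approach of [3]. Splitting a vertex set among four arcs appears in step 2 of [1]. The final passage from separators to a tree decomposition is the usual argument of Robertson and Seymour [8] and Reed [7] (see also [3, Section 2]), which we include in full.

## 2. The proof

Let $G=(V,E)$ be as in the theorem, and put
$$\ell=\lceil\log_2(n/\alpha)\rceil,\qquad k=16\alpha\ell .$$
The edges of $G$ can be partitioned into at most $n-1$ stars, so $\alpha<n$ and $\ell\ge1$.

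Order the vertices cyclically by their roots, breaking ties arbitrarily. An *arc* is a possibly empty set of consecutive vertices. We use the geometry only through the following property.

> $(*)$ If $a,b,c,d$ are distinct vertices in this cyclic order and $ac,bd\in E$, then some edge joins $\{a,c\}$ to $\{b,d\}$.

Indeed, the union of the curves of $a$ and $c$ contains a curve between their roots, and the same holds for $b$ and $d$. These two new curves either share an end or have alternating ends on the boundary, so they meet.

Write $E(A,C)$ for the set of edges between $A$ and $C$. A vertex set *covers* a set of edges if it contains an end of each of them.

**Lemma 1.** *If $A,B,C,D$ are disjoint arcs in this cyclic order, then $E(A,C)$ or $E(B,D)$ can be covered by at most $8\alpha$ vertices.*

*Proof.* Any set of edges is covered by the vertices of a maximal matching within it. So if the lemma fails, we can choose a matching of $4\alpha$ edges in $E(A,C)$ and another in $E(B,D)$. Together they have $16\alpha$ vertices.

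By $(*)$, each edge of the first matching is joined by an edge to each edge of the second. These $16\alpha^2$ joining edges are distinct, since each vertex lies in at most one matching edge. Counting the matching edges too, we have more than $16\alpha^2$ edges on $16\alpha$ vertices. This contradicts arboricity $\alpha$. ∎

**Lemma 2.** *For every set $W$ of $4k$ vertices, $V$ can be partitioned into sets $X,S,Y$ such that $|S|<k$, no edge joins $X$ to $Y$, and each of $X,Y$ contains at most $3k$ vertices of $W$.*

*Proof.* Partition $V$ into consecutive arcs $A,B,C,D$, each containing $k$ vertices of $W$. By Lemma 1, after rotating the names if necessary, some set $S$ of at most $8\alpha$ vertices covers $E(A,C)$. We will grow $A$ and $C$ into the gaps $B$ and $D$, enlarging $S$ so that it always covers $E(A,C)$.

To *halve* $B$, split it into arcs $L,R$ whose sizes differ by at most one, so that $A,L,R,C$ occur in this order. Apply Lemma 1 to these four arcs. It gives at most $8\alpha$ vertices that cover $E(L,C)$ or cover $E(A,R)$. Add these vertices to $S$.

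- If they cover $E(L,C)$, move $L$ from $B$ to $A$.
- Otherwise they cover $E(A,R)$; move $R$ from $B$ to $C$.

In either case, $A,B,C,D$ are still consecutive arcs partitioning $V$, and $S$ still covers $E(A,C)$. We can halve $D$ in the same way, with the roles of $A$ and $C$ exchanged.

Halve each of $B$ and $D$ exactly $\ell-1$ times. Each starts with at most $n\le\alpha2^\ell$ vertices, so each ends with at most $2\alpha$. Add these remaining vertices to $S$. Then
$$|S|\le 8\alpha+2(\ell-1)\cdot8\alpha+4\alpha<16\alpha\ell=k .$$

Put $X=A\setminus S$ and $Y=C\setminus S$. Then $X,S,Y$ partition $V$, and no edge joins $X$ to $Y$. The arcs $A$ and $C$ only grew, so each contains at least $k$ vertices of $W$. Since they are disjoint, each contains at most $3k$. ∎

**Proof of the theorem.** We prove the following statement by induction on $|U|$.

> If $W\subseteq U\subseteq V$ and $|W|\le4k$, then $G[U]$ has a tree decomposition with bags of size at most $5k$, one of which contains $W$.

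If $|U|\le4k$, use a single bag. Otherwise, enlarge $W$ inside $U$ to size exactly $4k$. Take $X,S,Y$ from Lemma 2, and replace each by its intersection with $U$. Put
$$U_1=X\cup S,\qquad U_2=Y\cup S,\qquad W_i=(W\cup S)\cap U_i\quad(i=1,2).$$
Then $|W_i|\le3k+|S|<4k$. In particular, $U_i$ misses a vertex of $W$, so $|U_i|<|U|$. By induction, $G[U_i]$ has a tree decomposition with bags of size at most $5k$, one of which contains $W_i$.

Join these two bags to a new bag $W\cup S$, which has size less than $5k$. Every edge of $G[U]$ lies within $U_1$ or $U_2$, and hence in a bag. The bags containing any given vertex form a subtree, because the new bag contains $U_1\cap U_2=S$ and meets $U_i$ exactly in $W_i$. This completes the induction.

Taking $U=V$ and $W=\emptyset$ gives $\operatorname{tw}(G)<5k=80\alpha\ell$. ∎

## 3. Consequences

**Biclique-free graphs.** For $t\ge2$, an $s$-vertex string graph with no $K_{t,t}$ subgraph has $O(st\log t)$ edges [6]. Applied to induced subgraphs, this bounds the degeneracy, and hence the arboricity, by $O(t\log t)$. Exactly as in [1], the theorem then shows that $K_{t,t}$-free outerstring graphs have treewidth $O(t\log t\log n)$.

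**Ordered graphs.** The curves were used only to establish $(*)$. The theorem therefore holds, with the same constant, for every graph that has a cyclic vertex order satisfying $(*)$.
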